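\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Fan}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ui}{{\underline{i}}}
\newcommand{\uj}{{\underline{j}}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\te}{\tilde{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\new}{\mathrm{new}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
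\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremALPH}{Theorem}
\renewcommand{\thetheoremALPH}{\Alph{theoremALPH}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{MV polytopes with prescribed lowest and highest vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In finite type, Dykes proved that an MV polytope of highest vertex $w$ is the convex hull of its vertices labelled by the elements $v\le w$. We extend this theorem to every symmetrizable Kac--Moody algebra, and to polytopes whose lowest vertex is prescribed as well. For $u\le w$, we show that an MV polytope has lowest vertex $u$ and highest vertex $w$ exactly when its dual fan coarsens that of one explicit polytope $\Pi_{u,w}$. Since $\Pi_{u,w}$ belongs to the family, this determines all the coincidences of vertices that the two conditions force.

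We also show, in every symmetrizable type, that tropicalized generalized minors identify the MV polytopes of highest vertex $w$ with the non-negative tropical points of a reduced double Bruhat cell. This includes a vanishing statement for minors conjectured by Dykes.
\end{abstract}

\tableofcontents

\section{Introduction}

Mirkovi\'c--Vilonen (MV) polytopes are a combinatorial model for canonical bases. Anderson \cite{And} introduced them as moment polytopes in the affine Grassmannian, and Kamnitzer \cite{Kam} characterized them by tropical Pl\"ucker relations. They were later constructed in symmetric affine type from preprojective algebras \cite{BKT}. Tingley and Webster \cite{TW} then defined them for every symmetrizable Kac--Moody algebra $\g$, as the character polytopes of simple modules over Khovanov--Lauda--Rouquier (KLR) algebras. We use this last definition, which recovers the earlier polytopes.

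An MV polytope has a bottom vertex $0$, a top vertex $\nu$, and a vertex $\mu_v$ for each element $v$ of the Weyl group $W$. For $u,w\in W$, we study the families
\[
\P_{u,w}=\{P:\mu_u=0\text{ and }\mu_w=\nu\},\qquad \P_w=\P_{e,w}.
\]
For $\g$ of finite type, the main theorem of Dykes \cite{Dyk} says that every $P\in\P_w$ satisfies $\mu_v=\mu_{v_w}$, where $v_w$ is the longest element that lies below $v$ in the right weak order and below $w$ in the Bruhat order. Hence $P=\conv\{\mu_v:v\le w\}$.

Her proof uses reduced words for the longest element of $W$. When $W$ is infinite there is no such element, and the Weyl chambers do not cover all directions, so an MV polytope can have vertices other than the $\mu_v$. Our first result shows that this does not happen in $\P_w$. Let $\Pi_w=\conv\{\rho-v\rho:v\le w\}$ be the Bruhat interval polytope.

\begin{theoremALPH}[Theorem \ref{thm:one}]\label{A}
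Let $\g$ be symmetrizable. An MV polytope $P$ lies in $\P_w$ if and only if its dual fan coarsens that of $\Pi_w$. In this case $P=\conv\{\mu_v:v\le w\}$, we have $\mu_v=\mu_{v_w}$ for all $v$, and every edge of $P$ is parallel to a real root.
\end{theoremALPH}

Our main result treats both conditions at once. The family $\P_{u,w}$ consists of the polytopes of the simple objects in the category that Kashiwara, Kim, Oh and Park \cite{KKOP} attach to an open Richardson variety, following Leclerc \cite{Lec}. By Theorem \ref{A} we have $\P_{u,w}=\P_{u_w,w}$, so we may assume $u\le w$. The vertices $\mu_v$ with $u\le v\le w$ no longer suffice, even for $\mathfrak{sl}_3$ (Example \ref{ex:A}). The correct replacement for $\Pi_w$ is
\[
\Pi_{u,w}=\conv\{u\rho-\mu:\ V^u(\rho)_\mu\text{ and }V_w(\rho)_\mu\text{ are not orthogonal}\}.
\]
Here $V_w(\rho)$ and $V^u(\rho)$ are the Demazure module and the opposite Demazure module in $V(\rho)$, and orthogonality refers to the contravariant form.

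\begin{theoremALPH}[Theorem \ref{thm:two}]\label{B}
Let $\g$ be symmetrizable and $u\le w$. Then $\Pi_{u,w}\in\P_{u,w}$, and an MV polytope lies in $\P_{u,w}$ if and only if its dual fan coarsens that of $\Pi_{u,w}$. In particular, $\mu_x=\mu_y$ holds throughout $\P_{u,w}$ if and only if it holds for $\Pi_{u,w}$.
\end{theoremALPH}

Dykes's theorem is the case where $u=e$ and $W$ is finite. To our knowledge, Theorem \ref{B} is new already in type $A$.

Dykes also describes $\P_w$ by tropical points of the reduced double Bruhat cell $L^{w^{-1}}$, using modified minors $\Delta^\new$. In the arXiv version of \cite{Dyk}, the argument depends on a conjecture that certain minors vanish. We prove both statements without assuming finite type.

\begin{theoremALPH}[Proposition \ref{prop:conj}, Theorem \ref{thm:trop}]\label{C}
Let $\g$ be symmetrizable. The vanishing conjecture of \cite[\S5.2]{Dyk} holds. The tropicalized minors $\Delta^\new$ give a bijection from the non-negative tropical points of $L^{w^{-1}}$ to the hyperplane data of the polytopes in $\P_w$.
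\end{theoremALPH}

Our references to \cite{Dyk} are to the arXiv version. We have not compared it with the journal text, and we claim no priority for Theorem \ref{C} in finite type.

Several other works are close to ours. Besson, Jeralds and Kiers study $\Pi_w$, as the weight polytope of a Demazure module, in finite and affine type \cite{BJK1,BJK2}. In type $A$, Sanchez \cite{San} determines which Bruhat interval polytopes are MV polytopes, and Boretsky, Dykes and Kamnitzer \cite{BDK} subdivide MV polytopes into scaled Bruhat interval polytopes. Jung and Park \cite{JP} study the string and PBW parametrizations that underlie Theorem \ref{C}, together with the twist automorphism.

Section \ref{sec:MV} collects what we need about MV polytopes. In Section \ref{sec:comb} we prove an identity for a logarithmic volume form and deduce Theorems \ref{A} and \ref{B} from it. We also find the rays of the dual fan of $\Pi_w$, as asked in \cite[\S4.5]{Dyk}. Section \ref{sec:trop} contains the proof of Theorem \ref{C}.

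\section{Notation}

Let $\g$ be a complex symmetrizable Kac--Moody algebra with Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and fundamental weights $\omega_i$, for $i$ in a finite set $I$. Put $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ and $\rho=\sum_i\omega_i$. Let $Q\supset Q_+$ be the root lattice and its positive cone, and let $Q_\R=Q\otimes\R$. The $e_i$ generate a subalgebra $\n$, with enveloping algebra $U$. For each positive real root $\beta$, fix a root vector $e_\beta$. The symbol $\doteq$ means equality up to a nonzero scalar.

We write $\le$ and $\le_R$ for the Bruhat order and the right weak order. Let $\Inv(v)$ be the set of positive roots $\beta$ with $v^{-1}\beta<0$, so that $x\le_Rv$ if and only if $\Inv(x)\subseteq\Inv(v)$. Let $\n(v)$ be the sum of the root spaces for $\Inv(v)$, and $\n'(v)$ the sum of the other positive root spaces.

We call $\theta\in Q_\R^*$ \emph{generic} if it is injective on $Q$. Generic elements are dense. For any $\theta$, let $\n_{\theta\le0}$ be the sum of the positive root spaces on whose roots $\theta\le0$, and similarly for the other inequalities. On the open chamber $C_v=\{\theta:\theta(v\alpha_i)>0\text{ for all }i\}$ we have $\n_{\theta\le0}=\n(v)$ and $\n_{\theta\ge0}=\n'(v)$.

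For a polytope $P\subset Q_\R$, let $M_\theta(P)$ be the minimum of $\theta$ on $P$, and $P^\theta$ the face where it is attained. The dual fan $\Fan(P)$ groups the $\theta$ according to $P^\theta$. It \emph{coarsens} $\Fan(P')$ if every maximal cone of $\Fan(P')$ lies in a cone of $\Fan(P)$.

For a dominant integral weight $\lambda$, let $V(\lambda)$ be the irreducible module with highest weight vector $\ket\lambda$. Normalize its extremal vectors by $\ket{s_i\gamma}=f_i^{(m)}\ket\gamma$ whenever $m=\langle\alpha_i^\vee,\gamma\rangle\ge0$. They have norm $1$ for the contravariant form, and $\bra\gamma$ denotes pairing with $\ket\gamma$. The Demazure module is $V_w(\lambda)=U\ket{w\lambda}$. The opposite Demazure module $V^u(\lambda)$ is generated from $\ket{u\lambda}$ by the $f_i$. See \cite{Kum} for the standard facts about these modules.

\section{MV polytopes}\label{sec:MV}

In this section we recall the definition of MV polytopes and state the results on KLR algebras that we use.

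Let $A=\bigoplus_{\nu\in Q_+}A_\nu$ be the graded dual of the Hopf algebra $U$. By the PBW theorem, $A$ is a polynomial ring on homogeneous generators. Its coproduct $(\delta\phi)(X\otimes Y)=\phi(XY)$ is an algebra map. For $\phi\in A_\nu$, put $\nu(\phi)=\nu$, and let $\delta_\beta\phi$ be the component of $\delta\phi$ in $A_\beta\otimes A_{\nu-\beta}$. Each $X\in\n$ gives a derivation of $A$ by $(\partial_X\phi)(Y)=\phi(XY)$. We abbreviate $\partial_{e_\beta}$ to $\partial_\beta$. Finally, the map
\[
\psi_\lambda:V(\lambda)\to A,\qquad \psi_\lambda(\xi)(X)=\bra\lambda X\xi
\]
is injective. Its image consists of the $\phi$ that vanish on $e_i^{\langle\alpha_i^\vee,\lambda\rangle+1}U$ for all $i$.

Fix a KLR algebra of type $\g$ over $\C$. The character of a finite-dimensional graded module $L$ is the element $e_{j_1}\cdots e_{j_n}\mapsto\dim e(j_1,\dots,j_n)L$ of $A$. Induction and restriction of modules correspond to the product and the coproduct. Let $\B$ be the set of characters of simple modules.

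\begin{theorem}[{\cite{KL,Rou}, \cite[Theorem 6.2]{KK}}]\label{thm:KLR}
The set $\B$ is a homogeneous basis of $A$ with the following properties.
\begin{enumerate}
\item The product and the coproduct have non-negative structure constants.
\item If $b\in\B$ and $\delta_\beta b\ne0$, there are $b',b''\in\B$ such that $b'\otimes b''$ occurs in $\delta_\beta b$ and $b$ occurs in $b'b''$.
\item The set $\psi_\lambda^{-1}(\B)$ is a basis of $V(\lambda)$, in which $e_i$ and $f_i$ have non-negative matrices.
\end{enumerate}
\end{theorem}

Part (ii) is Frobenius reciprocity for a simple submodule of the restriction. Part (iii) is the categorification of $V(\lambda)$ by exact functors on cyclotomic quotients.

\begin{definition}
For homogeneous $\phi\ne0$, let $\Pol(\phi)=\conv\{\beta:\delta_\beta\phi\ne0\}$. An \emph{MV polytope} is a polytope $\Pol(b)$ with $b\in\B$.
\end{definition}

By \cite[Theorems A and C]{TW}, these are the usual MV polytopes in finite type, and the polytopes underlying those of \cite{BKT} in symmetric affine type. Our polytopes lie in the root lattice, so the group $G$ of \cite{Dyk} has Lie algebra $\g^\vee$.

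\begin{lemma}\label{lem:PBW}
Let $\phi,\phi'\in A$ be nonzero and homogeneous, and let $\theta\in Q_\R^*$. Then $\Pol(\phi\phi')=\Pol(\phi)+\Pol(\phi')$, and
\[
\Pol(\phi)^\theta=\{0\}\iff\phi(\n_{\theta\le0}U)=0,\qquad
\Pol(\phi)^\theta=\{\nu(\phi)\}\iff\phi(U\n_{\theta\ge0})=0 .
\]
\end{lemma}

\begin{proof}
The first statement holds because $A\otimes A$ is a domain. In the first equivalence, the forward direction is clear. Conversely, $U=\n_{\theta\le0}U\oplus U(\n_{\theta>0})$, so $U_\beta\subseteq\n_{\theta\le0}U$ whenever $\beta\ne0$ and $\theta(\beta)\le0$. The second equivalence is symmetric.
\end{proof}

The next lemma is a form of the cuspidal decomposition of \cite{TW}.

\begin{lemma}\label{lem:vertex}
Let $b\in\B$ and let $\beta$ be a vertex of $\Pol(b)$. Then $\delta_\beta b=b'\otimes b''$ with $b',b''\in\B$, and $b$ can be recovered from $(b',b'')$. Moreover,
\begin{equation}\label{eq:sandwich}
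\Pol(b')\cup(\beta+\Pol(b''))\subseteq\Pol(b)\subseteq\Pol(b')+\Pol(b''),
\end{equation}
and for every $\theta$,
\begin{equation}\label{eq:criterion}
\Pol(b)^\theta=\{\beta\}\iff b'(U\n_{\theta\ge0})=0\text{ and }b''(\n_{\theta\le0}U)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $b',b''$ as in Theorem \ref{thm:KLR}(ii). Positivity and coassociativity give (\ref{eq:sandwich}). It follows that $\Pol(b)^\theta=\{\beta\}$ if and only if $\Pol(b')^\theta=\{\beta\}$ and $\Pol(b'')^\theta=\{0\}$. By Lemma \ref{lem:PBW}, this is (\ref{eq:criterion}). Such a $\theta$ exists because $\beta$ is a vertex, and it shows that $\delta_\beta(b'b'')=b'\otimes b''$. By positivity, $\delta_\beta b=b'\otimes b''$, and $b$ is the only basis element occurring in $b'b''$ that is not killed by $\delta_\beta$.
\end{proof}

The right side of (\ref{eq:criterion}) is the same for all $\theta\in C_v$. Starting from a generic $\theta\in C_v$, we see that an MV polytope has a vertex $\mu_v$ which is the unique minimizer of every $\theta\in C_v$. These are its \emph{vertex data}. We write $\mu_v(b)$ and $M_\theta(b)$ for the data of $\Pol(b)$.

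\subsection{Crystal structure}

This subsection is used only in Section \ref{sec:trop}. Let $z_i$ be the element of $\B$ of degree $\alpha_i$, and set
\[
\ep_i(b)=\max\{n:\delta_{n\alpha_i}b\ne0\},\qquad \ep_i^*(b)=\max\{n:\delta_{\nu(b)-n\alpha_i}b\ne0\}.
\]

\begin{theorem}[{\cite{LV}, \cite[Theorem 2.2.1]{Kas}}]\label{thm:crystal}
With these functions, $\B$ is the bicrystal $B(\infty)$. Its operators have the following properties.
\begin{enumerate}
\item The element $\tf_ib$ occurs in $z_ib$, the tensor $z_i\otimes b$ occurs in $\delta(\tf_ib)$, and $b\otimes z_i$ occurs in $\delta(\tf_i^*b)$.
\item Fix $i$. Encode $b$ by the pair $(b',a)$, where $a=\ep_i^*(b)$ and $b'=(\te_i^*)^ab$, and put $\sigma=a+\langle\alpha_i^\vee,\nu(b')\rangle$. Then $\ep_i(b)=\max(\ep_i(b'),\sigma)$, and $\ep_j(b)=\ep_j(b')$ for $j\ne i$. The element $\tf_jb$ is encoded by $(b',a+1)$ if $j=i$ and $\sigma\ge\ep_i(b')$, and by $(\tf_jb',a)$ otherwise.
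\end{enumerate}
\end{theorem}

The following recursion is a variant of the description of hyperplane data by Saito reflections in \cite{BK}.

\begin{lemma}\label{lem:rec}
If $b\in\B$ and $\theta(\alpha_i)\le0$, then $M_\theta(b)=M_{s_i\theta}(\tf_i^Nb)+\ep_i(b)\,\theta(\alpha_i)$ for all large $N$.
\end{lemma}

\begin{proof}
Let $\hat b=\tf_i^Nb$. By Theorem \ref{thm:crystal}(i),
\begin{equation}\label{eq:fi}
\alpha_i+\Pol(b)\subseteq\Pol(\tf_ib)\subseteq[0,\alpha_i]+\Pol(b),
\end{equation}
so $M_\theta(\hat b)=M_\theta(b)+N\theta(\alpha_i)$. In Theorem \ref{thm:crystal}(ii), each application of $\tf_i$ raises $\sigma-\ep_i(b')$ by one. For large $N$ the maximum is therefore $\sigma$, which means that $\ep_i(\hat b)+\ep_i^*(\hat b)=\langle\alpha_i^\vee,\nu(\hat b)\rangle$.

Let $\lambda=\sum_j\ep_j(\hat b)\omega_j$ and $a=\ep_i^*(\hat b)$, and write $\hat b=\psi_\lambda(\xi)$. Then $\alpha_i^\vee$ acts on $\xi$ by $-a$ and $e_i^{a+1}\xi=0$, so $f_i\xi=0$. Hence $U\xi$ is stable under $f_i$, and its set of weights is $s_i$-invariant. Now $\delta_\beta\hat b\ne0$ exactly when $\lambda-\beta$ is a weight of $U\xi$. Thus $\Pol(\hat b)$ is invariant under $\beta\mapsto s_i\beta+\ep_i(\hat b)\alpha_i$. This gives $M_\theta(\hat b)=M_{s_i\theta}(\hat b)+(\ep_i(b)+N)\theta(\alpha_i)$, and the lemma follows.
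\end{proof}

\section{Combinatorial data of MV polytopes of lowest vertex $u$ and highest vertex $w$}\label{sec:comb}

We first translate the conditions defining $\P_{u,w}$ into algebra.

\begin{definition}
For $u,w\in W$, let $A_{u,w}$ be the subalgebra of all $\phi\in A$ that vanish on $\n(u)U+U\n'(w)$. Put $A_w=A_{e,w}$, $\B_{u,w}=\B\cap A_{u,w}$ and $\B_w=\B_{e,w}$.
\end{definition}

By Lemma \ref{lem:PBW}, $\Pol(b)\in\P_{u,w}$ if and only if $b\in\B_{u,w}$.

From now on, fix a reduced word $\ui=(i_1,\dots,i_\ell)$ of $w$. Put $w_k=s_{i_1}\cdots s_{i_k}$ for $0\le k\le\ell$, and $\beta_k=w_{k-1}\alpha_{i_k}$ for $1\le k\le \ell$. The monomials $e_{\beta_1}^{(r_1)}\cdots e_{\beta_\ell}^{(r_\ell)}$ form a basis of $U/U\n'(w)$. The dual basis consists of the monomials in certain elements $t_k\in A_{\beta_k}$. Thus
\[
A_w=\C[t_1,\dots,t_\ell]\supseteq A_{w_k}=\C[t_1,\dots,t_k].
\]
The derivations $\partial_X$ preserve these subalgebras.

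For $x\le y$ and dominant $\lambda$, define the minor $D^\lambda_{x,y}\in A_{x,y}$ by $D^\lambda_{x,y}(X)=\bra{x\lambda}X\ket{y\lambda}$. It is nonzero because $\ket{x\lambda}\in V_y(\lambda)$, and $D^{\lambda+\lambda'}_{x,y}=D^\lambda_{x,y}D^{\lambda'}_{x,y}$. The polytope of the introduction is
\[
\Pi_{u,w}=\Pol(D^\rho_{u,w})=\sum_{i\in I}\Pol(D^{\omega_i}_{u,w}).
\]

In Section \ref{sec:greedy} we extend the map $v\mapsto v_w$ from chambers to all directions $\theta$. In Section \ref{sec:form} we attach a family of minors to each generic direction and compute their Jacobian. The two main theorems follow in Sections \ref{sec:one} and \ref{sec:two}.

\subsection{Greedy subwords}\label{sec:greedy}

\begin{definition}
Let $\uj=(j_1,\dots,j_r)$ be any word and let $\theta\in Q_\R^*$. The \emph{greedy sequence} starts at $x_0=e$. Given $x_{k-1}$, put $\gamma_k=x_{k-1}\alpha_{j_k}$. If $\theta(\gamma_k)<0$, we say that $k$ is \emph{taken} and set $x_k=x_{k-1}s_{j_k}$. Otherwise $x_k=x_{k-1}$. For the word $\ui$, we denote the last term by $w(\theta)$.
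\end{definition}

Let $V_\uj(\lambda)$ be the span of the vectors $f_{j_1}^{m_1}\cdots f_{j_r}^{m_r}\ket\lambda$. It is stable under $\n$ and $f_{j_1}$, and $V_\ui(\lambda)=V_w(\lambda)$. The next lemma is an argument with Dyer's twisted Bruhat order \cite{Dye}; compare \cite{BJK1,BJK2}.

\begin{lemma}\label{lem:greedy}
The greedy sequence has the following properties.
\begin{enumerate}
\item Every weight $\mu$ of $V_\uj(\lambda)$ satisfies $\theta(\mu-x_r\lambda)\le0$.
\item The letters taken form a reduced word, so $\Inv(x_r)=\{\gamma_k:k\text{ is taken}\}$.
\item If $\theta\in C_v$, then $w(\theta)$ is the unique longest element $v_w$ of $\{y:y\le_Rv,\ y\le w\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the set of products of subwords of $\uj$. On each line parallel to $\alpha_{j_1}$, the highest weight $\mu_0$ of $V_\uj(\lambda)$ is a weight of $V_{(j_2,\dots,j_r)}(\lambda)$, and the other weights lie in $[s_{j_1}\mu_0,\mu_0]$. By induction, all weights of $V_\uj(\lambda)$ lie in $\conv(Y\lambda)$.

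Let $\preceq$ be the preorder on $W$ generated by the relations $y\preceq ys_\gamma$, for positive real roots $\gamma$ with $\theta(y\gamma)\le0$. Then $y\preceq y'$ implies $\theta(y\lambda-y'\lambda)\le0$. Let $\pi_j(y)$ be $ys_j$ if $\theta(y\alpha_j)<0$, and $y$ otherwise. Both $y$ and $ys_j$ are $\preceq\pi_j(y)$.

The map $\pi_j$ preserves $\preceq$. Indeed, consider a generating relation $y\preceq y'=ys_\gamma$. If $\gamma=\alpha_j$, then $\pi_j(y)\in\{y',y's_j\}$. If not, then $s_j\gamma>0$, and so $ys_j\preceq y's_j$. In both cases $\pi_j(y)\preceq\pi_j(y')$. Induction on $r$ now gives $y\preceq x_r$ for all $y\in Y$, which proves (i).

If $\gamma_k<0$, then $x_{k-1}s_{j_k}<x_{k-1}$ is the product of a subword of $(j_1,\dots,j_{k-1})$. Hence $x_{k-1}s_{j_k}\preceq x_{k-1}$. Taking $\lambda=\rho$ gives $\theta(\gamma_k)\ge0$, so $k$ is not taken. This proves (ii).

Let $\theta\in C_v$. Then $w(\theta)\le w$, and $w(\theta)\le_Rv$ by (ii). Each generating relation strictly decreases $\ell(v^{-1}y)$, which equals $\ell(v)-\ell(y)$ when $y\le_Rv$. Since $y\preceq w(\theta)$ for all $y\le w$, we obtain (iii).
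\end{proof}

In particular, $\Pi_{e,w}=\Pi_w$ and $\rho-w(\theta)\rho\in\Pi_w^\theta$. The maximal cones of $\Fan(\Pi_w)$ are indexed by the elements $x\le w$, and the cone of $x$ contains $C_x$. The element $w(\theta)$ depends only on the signs of $\theta$ on finitely many real roots, so every edge of $\Pi_w$ is parallel to a real root.

\subsection{A logarithmic volume form}\label{sec:form}

Fix a generic $\theta$. Let $(x_k)$ be the greedy sequence of $\ui$, let $x=w(\theta)$, and let $J$ be the set of indices that are not taken. Define
\[
F_k=D^{\omega_{i_k}}_{x_k,w_k}\qquad(k\in J).
\]
These are the minors used in \cite{Lec,KKOP}. By Lemma \ref{lem:greedy}(i), $x_k\omega_{i_k}-\beta$ is not a weight of $V_{w_k}(\omega_{i_k})$ when $\theta(\beta)<0$. Therefore
\begin{equation}\label{eq:kill}
\partial_XF_k=0\qquad\text{for all }X\in\n_{\theta\le0}.
\end{equation}
As $\n(x)\subseteq\n_{\theta\le0}$, we have $F_k\in A_{x,w}$.

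\begin{proposition}\label{prop:form}
The elements $F_k$, $k\in J$, are algebraically independent. If $\iota$ denotes the successive contraction with the derivations $\partial_\gamma$, $\gamma\in\Inv(x)$, then
\begin{equation}\label{eq:form}
D^\rho_{x,w}\bigwedge_{k\in J}d\log F_k\doteq\iota(dt_1\wedge\dots\wedge dt_\ell).
\end{equation}
In particular, the left side is a nonzero form with polynomial coefficients.
\end{proposition}

\begin{proof}
Put $\vol_k=dt_1\wedge\dots\wedge dt_k$, $D_k=D^\rho_{x_k,w_k}$ and $\Omega_k=\bigwedge_{j\in J,\,j\le k}d\log F_j$. Let $\iota_k$ be the contraction for $\Inv(x_k)$. We prove that $\iota_k\vol_k\doteq D_k\Omega_k$ by induction on $k$. The case $k=0$ is trivial.

Let $i=i_k$, and set
\[
G=D^{\omega_i}_{x_{k-1},w_{k-1}},\qquad K=D^{\omega_i}_{x_{k-1},w_k},\qquad F=D^{\omega_i}_{x_k,w_k}.
\]
Since $s_i$ fixes $\omega_j$ for $j\ne i$, we have $D_k=D_{k-1}F/G$. We also have $e_{\beta_k}\ket{w_k\omega_i}\doteq\ket{w_{k-1}\omega_i}$ and $e_{\beta_k}^2\ket{w_k\omega_i}=0$. Evaluating on PBW monomials gives $\partial K/\partial t_k\doteq G\ne0$, and hence $G\,\vol_k\doteq\vol_{k-1}\wedge dK$. The derivations in $\iota_{k-1}$ kill $K$, so
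\begin{equation}\label{eq:step}
\iota_{k-1}\vol_k\doteq\frac{D_{k-1}}{G}\,\Omega_{k-1}\wedge dK .
\end{equation}
If $k\in J$, then $K=F=F_k$, and (\ref{eq:step}) is the claim. If $k\notin J$, contract (\ref{eq:step}) with $\partial_{\gamma_k}$. This derivation kills every $F_j$ by (\ref{eq:kill}). It sends $K$ to a nonzero multiple of $F$, because $\bra{x_{k-1}\omega_i}e_{\gamma_k}\doteq\bra{x_k\omega_i}$. The claim follows again.

Finally, each $F_k$ lies in $\C[t_1,\dots,t_k]$ and involves $t_k$, so the $F_k$ are algebraically independent.
\end{proof}

\begin{corollary}\label{cor:alg}
Every $\phi\in A_{x,w}$ is algebraic over $\C(F_k:k\in J)$ and vanishes on $\n_{\theta\le0}U$.
\end{corollary}

\begin{proof}
The form (\ref{eq:form}) is nonzero, so the $\ell(x)$ derivations $\partial_\gamma$ are linearly independent over $\C(t_1,\dots,t_\ell)$. The rational $1$-forms that they annihilate thus form a space of dimension $|J|$, with basis $(dF_k)_{k\in J}$. This space contains $d\phi$. The first statement follows from the Jacobian criterion, and the second from (\ref{eq:kill}).
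\end{proof}

We also need to know that monomials in the $F_k$ are basis elements. This is essentially the commutation theorem for determinantial modules in \cite[\S4]{KKOP}. We include a short proof.

\begin{lemma}\label{lem:simple}
For dominant $\lambda_1,\dots,\lambda_\ell$, the product $\prod_kD^{\lambda_k}_{x_k,w_k}$ is a multiple of an element of $\B$.
\end{lemma}

\begin{proof}
We first prove this for $\phi=\prod_kD^{\lambda_k}_{e,w_k}$, by induction on $\ell$. Let $i=i_1$ and $\lambda=\sum_k\lambda_k$. Let $\xi$ and $\xi'$ be the images of $\bigotimes_k\ket{w_k\lambda_k}$ and $\bigotimes_k\ket{s_iw_k\lambda_k}$ under the projection $\bigotimes_kV(\lambda_k)\to V(\lambda)$. Then $\phi=\psi_\lambda(\xi)$. With $m=\sum_k\langle\alpha_i^\vee,s_iw_k\lambda_k\rangle$, we have $\xi=f_i^{(m)}\xi'$ and $\xi'=e_i^{(m)}\xi$.

By induction, after rescaling both vectors, $\xi'$ lies in the basis of Theorem \ref{thm:KLR}(iii). So $\xi$ is a positive combination of basis vectors, and $e_i^{(m)}$ sends each of them to a multiple of $\xi'$. But $e_i^{(m)}$ is injective on the weight space of $\xi$, where $\alpha_i^\vee$ acts by $-m$. Hence only one basis vector occurs.

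By Lemma \ref{lem:greedy}(i), $\theta$ is minimized on $\Pol(\phi)$ at the vertex $\beta=\sum_k(\lambda_k-x_k\lambda_k)$. Extremal weight spaces are one-dimensional, so $\delta_\beta\phi=\prod_kD^{\lambda_k}_{e,x_k}\otimes\prod_kD^{\lambda_k}_{x_k,w_k}$. Now apply Lemma \ref{lem:vertex}.
\end{proof}

For $u\le w$, taking $\theta\in C_u$ shows that $D^\rho_{u,w}$ is a multiple of an element of $\B_{u,w}$. Thus $\Pi_{u,w}\in\P_{u,w}$.

\subsection{Vertex data of $\P_w$}\label{sec:one}

\begin{theorem}\label{thm:one}
If $P\in\P_w$, then $P^\theta=\{\mu_{w(\theta)}\}$ for every generic $\theta\in Q_\R^*$. Consequently $P=\conv\{\mu_v:v\le w\}$, we have $\mu_v=\mu_{v_w}$ for all $v\in W$, and all edges of $P$ are parallel to real roots. An MV polytope $P$ lies in $\P_w$ if and only if $\Fan(P)$ coarsens $\Fan(\Pi_w)$.
\end{theorem}

\begin{proof}
Let $P=\Pol(b)$ with $b\in\B_w$, put $x=w(\theta)$, and write $\delta_{\mu_x}b=b'\otimes b''$. Applying (\ref{eq:criterion}) to an element of $C_x$ gives $b'(U\n'(x))=0$ and $b''(\n(x)U)=0$. By Lemma \ref{lem:greedy}(ii), $\n_{\theta\ge0}\subseteq\n'(x)$, so $b'(U\n_{\theta\ge0})=0$. Since $b$ vanishes on $U\n'(w)$, so does $b''$. Hence $b''\in A_{x,w}$, and Corollary \ref{cor:alg} gives $b''(\n_{\theta\le0}U)=0$. By (\ref{eq:criterion}), $P^\theta=\{\mu_x\}$.

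Generic directions are dense, so we have found all the vertices of $P$, and $\Fan(P)$ coarsens $\Fan(\Pi_w)$. In particular, each edge of $P$ is parallel to an edge of $\Pi_w$. Lemma \ref{lem:greedy}(iii) gives $\mu_v=\mu_{v_w}$.

Conversely, $C_w$ and $-C_e$ lie in the same cone of $\Fan(\Pi_w)$. If they lie in the same cone of $\Fan(P)$, then $\mu_w=\nu$.
\end{proof}

In finite type, $\Fan(\Pi_w)$ is therefore the fan $\mathcal F^w$ of \cite[\S4.5]{Dyk}, where Dykes asks for its rays. They can be read from the greedy sequence. For other descriptions of the faces of $\Pi_w$, see \cite{BJK1,BJK2}.

\begin{corollary}
For any $\theta$, let $Z$ be the set of roots $\gamma_k$ in the greedy sequence of $\ui$ with $\theta(\gamma_k)=0$. Then the affine hull of $\Pi_w^\theta$ is a translate of the span of $Z$. In particular, if every $s_i$ occurs in $w$, then $\theta$ spans a ray of $\Fan(\Pi_w)$ if and only if $Z$ has rank $|I|-1$.
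\end{corollary}

\begin{proof}
Let $\eta\in Q_\R^*$ and let $\epsilon>0$ be small. If $\eta$ vanishes on $Z$, then $\theta\pm\epsilon\eta$ have the same greedy sequence. So they have a common minimizer on $\Pi_w$, and $\eta$ is constant on $\Pi_w^\theta$.

Conversely, suppose that $\eta$ is constant on $\Pi_w^\theta$. Then $\theta$ and $\theta\pm\epsilon\eta$ select the same face of $\Pi_w$. By Theorem \ref{thm:one}, they select the same face of $\Pi_{w_k}\in\P_w$. If $\theta(\gamma_k)=0$, this face contains $\rho-x_{k-1}\rho$ and $\rho-x_{k-1}s_{i_k}\rho$. These points differ by $\gamma_k$, so $\eta(\gamma_k)=0$.
\end{proof}

\subsection{The dual fan of $\P_{u,w}$}\label{sec:two}

By Theorem \ref{thm:one}, it remains to decide which edges of $\Pi_w$ collapse throughout $\P_{u,w}$. We will express the length of an edge as an order of vanishing, and then compare poles in (\ref{eq:form}).

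Fix a wall between two maximal cones of $\Fan(\Pi_w)$. It is orthogonal to a positive real root $\beta$. Choose $\theta_0$ in its relative interior with $Q\cap\ker\theta_0=\Z\beta$. Let $\mathrm{ht}$ be the height function, and put $\theta_\pm=\theta_0\pm\epsilon\,\mathrm{ht}$ for small $\epsilon>0$. Then $\theta_+$ and $\theta_-$ are interior to the two cones, which we label by $x$ and $y$ respectively. For $b\in\B_w$, Theorem \ref{thm:one} gives
\[
\Pol(b)^{\theta_0}=[\mu_x,\mu_y],\qquad \mu_y-\mu_x=m(b)\beta\quad\text{with }m(b)\in\N .
\]

By the PBW theorem, $U=\C[e_\beta]\oplus(\n_{\theta_0<0}U+U\n_{\theta_0>0})$. The elements of $A$ that vanish on the second summand form a polynomial ring $\C[\tau]$, where $\tau\in A_\beta$ and $\partial_\beta\tau=1$.

Grade $A^{\otimes3}$ by giving $A_{\nu_1}\otimes A_{\nu_2}\otimes A_{\nu_3}$ the degree $\theta_+(\nu_1)+\theta_-(\nu_1+\nu_2)$. For $0\ne\phi\in A$, let $\bar\phi$ be the lowest degree part of $(1\otimes\delta)\delta\phi$. The map $\phi\mapsto\bar\phi$ is multiplicative.

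\begin{lemma}\label{lem:edge}
For $b\in\B_w$ we have $\bar b\doteq b'\otimes\tau^{m(b)}\otimes b''$ with $b',b''\in\B$. The elements $\bar b$, $b\in\B_w$, are linearly independent.
\end{lemma}

\begin{proof}
Put $m=m(b)$ and write $\delta_{\mu_x}b=b'\otimes b_1$. By (\ref{eq:sandwich}), the face $\Pol(b')^{\theta_0}$ lies in $[\mu_x,\mu_y]$. As $\mu_x$ is the top vertex of $\Pol(b')$, this face is $\{\mu_x\}$. Then (\ref{eq:sandwich}) gives $\Pol(b_1)^{\theta_0}=[0,m\beta]$. So $m\beta$ is a vertex of $\Pol(b_1)$, and $\delta_{m\beta}b_1=b_0\otimes b''$ with $b_0,b''\in\B$. The function $\theta_0$ is non-negative on $\Pol(b_0)$ and vanishes on $\nu(b_0)=m\beta$. Hence $b_0$ vanishes on $\n_{\theta_0<0}U+U\n_{\theta_0>0}$, that is, $b_0\doteq\tau^m$.

In every nonzero component of $(1\otimes\delta)\delta b$, both $\nu_1$ and $\nu_1+\nu_2$ lie in $\Pol(b)$. The degree is thus smallest exactly when these points are $\mu_x$ and $\mu_y$. This gives $\bar b=b'\otimes b_0\otimes b''$. By Lemma \ref{lem:vertex}, the triple $(b',b_0,b'')$ determines $b$, which proves the independence.
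\end{proof}

\begin{proposition}\label{prop:collapse}
Let $u\le w$. If $\mu_x=\mu_y$ in $\Pi_{u,w}$, then $m(b)=0$ for every $b\in\B_{u,w}$.
\end{proposition}

\begin{proof}
Apply Section \ref{sec:form} to a generic element of $C_u$, whose greedy sequence ends at $u$. Put $D=D^\rho_{u,w}$. By Lemma \ref{lem:simple} and Proposition \ref{prop:form}, distinct monomials in the $F_k$ are multiples of distinct elements of $\B_w$. By Lemma \ref{lem:edge}, the $\bar F_k$ are then algebraically independent, so $\bigwedge_kd\bar F_k\ne0$.

By (\ref{eq:form}), $D\bigwedge_kdF_k=(\prod_kF_k)\,\Xi$ for a polynomial form $\Xi$. Apply the algebra map $(1\otimes\delta)\delta$ to this identity, and take lowest degree parts in the graded free module of forms over $A^{\otimes3}$. The left side gives $\bar D\bigwedge_kd\bar F_k$, since this form is nonzero. We conclude that
\begin{equation}\label{eq:regular}
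\bar D\bigwedge_{k\in J}d\log\bar F_k\quad\text{has coefficients in }A^{\otimes3}.
\end{equation}

View $\tau$ in the middle tensor factor, and let $\partial=1\otimes\partial_\beta\otimes1$. By Lemma \ref{lem:edge}, $\bar F_k=G_k\tau^{m_k}$ with $G_k\in A\otimes1\otimes A$ and $m_k\in\N$. By hypothesis, $\bar D\in A\otimes1\otimes A$. So the form in (\ref{eq:regular}) equals $\Omega+d\log\tau\wedge\Omega'$, where $\Omega$ and $\Omega'$ are rational forms in the variables of the two outer factors. Its contraction with $\partial$ is $\Omega'/\tau$, which must have polynomial coefficients. As $\tau$ is a nonconstant polynomial in the middle variables, $\Omega'=0$. Thus the contraction of $\bigwedge_kd\bar F_k$ with $\partial$ vanishes. The $d\bar F_k$ are linearly independent, so $\partial\bar F_k=0$ for all $k\in J$.

Now let $b\in\B_{u,w}$. By Corollary \ref{cor:alg}, there is a nonzero polynomial relation between $b$ and the $F_k$. Give its variables the degrees of $\bar b$ and the $\bar F_k$. Its lowest degree part is then a nonzero relation between $\bar b$ and the $\bar F_k$. Since the $\bar F_k$ are independent, $\bar b$ is algebraic over the field that they generate. In characteristic zero, this forces $\partial\bar b=0$. But $\partial\bar b=m(b)\bar b/\tau$, so $m(b)=0$.
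\end{proof}

\begin{theorem}\label{thm:two}
Let $u\le w$. Then $\Pi_{u,w}\in\P_{u,w}$, and an MV polytope $P$ lies in $\P_{u,w}$ if and only if $\Fan(P)$ coarsens $\Fan(\Pi_{u,w})$.
\end{theorem}

\begin{proof}
The first statement was shown after Lemma \ref{lem:simple}. Let $P\in\P_{u,w}$. By Theorem \ref{thm:one}, a maximal cone $\Sigma$ of $\Fan(\Pi_{u,w})$ is a union of maximal cones of $\Fan(\Pi_w)$, each of which selects one vertex of $P$. As $\Sigma$ is convex, any two of these cones are joined by a chain of cones in $\Sigma$ in which neighbours share a wall. By Proposition \ref{prop:collapse}, neighbours select the same vertex of $P$. Hence $\Sigma$ lies in a cone of $\Fan(P)$.

Conversely, $C_e$ and $C_u$ lie in one cone of $\Fan(\Pi_{u,w})$, and so do $C_w$ and $-C_e$. The same holds in any coarsening, which gives $\mu_u=0$ and $\mu_w=\nu$.
\end{proof}

\begin{example}\label{ex:A}
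Let $\g=\mathfrak{sl}_n$. The weights of $V(\omega_k)$ are the indicator vectors $\mathbf e_S$ of the $k$-subsets $S$ of $\{1,\dots,n\}$, each with multiplicity one. Order these subsets componentwise, and write $u[k]=\{u(1),\dots,u(k)\}$. Then
\[
\Pi_{u,w}=\sum_{k=1}^{n-1}\conv\{\mathbf e_{u[k]}-\mathbf e_S:\ u[k]\le S\le w[k]\}.
\]
The summands are the lattice path matroid polytopes considered in \cite{San}, up to sign and translation. Thus $\mu_x=\mu_y$ throughout $\P_{u,w}$ if and only if, for every $k$, the matroid with bases $[u[k],w[k]]$ has the same greedy basis for the orderings $x(1),\dots,x(n)$ and $y(1),\dots,y(n)$.

For $n=3$, $u=s_1$ and $w=s_1s_2$, the polytope $\Pi_{u,w}$ is a triangle, although the interval $[u,w]$ has only two elements.
\end{example}

\begin{remark}
If one identifies two arbitrary vertices, there need not be a single polytope that detects all the forced coincidences. In type $A_2$, the condition $\mu_{s_1}=\mu_{s_1s_2}$ means that the Lusztig data for $(1,2,1)$ have the form $(a,0,c)$. The data for $(2,1,2)$ are then $(c-m,m,a-m)$ with $m=\min(a,c)$. The first and last entries can each be positive, but never both.
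\end{remark}

\section{Tropical geometry}\label{sec:trop}

In this section we compute the hyperplane data of $\P_w$ by tropicalizing minors. The representations, the generators $e_i,f_i$ and the weights $\lambda,\omega_i$ are now those of $\g^\vee$. Such weights define elements of $Q_\R^*$, and an MV polytope satisfies $M_{v\lambda}=\langle v\lambda,\mu_v\rangle$ for dominant $\lambda$. In particular $\mu_v=\sum_jM_{v\omega_j}\,v\alpha_j$.

\subsection{Generalized minors}

Let $g(c)=\exp(c_\ell e_{i_\ell})\cdots\exp(c_1e_{i_1})$. This is Lusztig's chart on the cell $L^{w^{-1}}$, and it has dense image. We view the generalized minors as polynomials in $c$:
\[
\Delta_{\gamma',\gamma}=\bra{\gamma'}g(c)\ket\gamma,\qquad\Delta_\gamma=\Delta_{\lambda,\gamma}\qquad(\gamma,\gamma'\in W\lambda).
\]
If $v\le w$, then $\Delta_{v\lambda}\ne0$, since a reduced subword of $\ui$ for $v$ contributes a monomial with coefficient $1$. Following \cite{Dyk}, for any $v\in W$ we put $\Delta^\new_{v,\lambda}=\Delta_{v_w^{-1}v\lambda,\,v\lambda}$. Part (i) below is the conjecture of \cite[\S5.2]{Dyk}.

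\begin{proposition}\label{prop:conj}
Let $v\in W$, $x=v_w$ and $z=x^{-1}v$.
\begin{enumerate}
\item If $vs_i>v$ and $(vs_i)_w=x$, then $\Delta_{z\omega_i,vs_i\omega_i}=0$.
\item For dominant $\lambda$, we have $\Delta^\new_{v,\lambda}=\prod_j\Delta_{x\omega_j}^{\langle v\lambda,x\alpha_j\rangle}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\uj$ be $\ui$ followed by a reduced word of $z$. The transpose of $g(c)$ sends $\ket{z\omega_i}$ into $V_\uj(\omega_i)$. Apply Lemma \ref{lem:greedy} to $\g^\vee$, with $\theta\in C_{vs_i}$. After the letters of $\ui$, the greedy sequence has reached $(vs_i)_w=x$. Since $x\le_Rv\le_Rvs_i$, every remaining letter is taken, and the sequence ends at $v$. But $\theta(vs_i\omega_i-v\omega_i)=-\theta(v\alpha_i^\vee)>0$. So $vs_i\omega_i$ is not a weight of $V_\uj(\omega_i)$, and the minor vanishes.

(ii) Both sides are multiplicative in $\lambda$, so we may take $\lambda$ fundamental. The formula is clear if $z=e$. Every $v'$ with $x\le_Rv'\le_Rv$ has $v'_w=x$, so by induction it suffices to pass from $v$ to $vs_i$ in the situation of (i). Nothing changes unless $\lambda=\omega_i$. For the dominant weight $\kappa=\omega_i+s_i\omega_i$, we have the identity of Fomin and Zelevinsky \cite{FZ},
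\[
\Delta_{z\omega_i,v\omega_i}\Delta_{zs_i\omega_i,vs_i\omega_i}-\Delta_{zs_i\omega_i,v\omega_i}\Delta_{z\omega_i,vs_i\omega_i}=\Delta_{z\kappa,v\kappa}.
\]
It holds in our generality because $\ket{\omega_i}\wedge\ket{s_i\omega_i}$ is a highest weight vector of weight $\kappa$, with extremal vectors $\ket{y\omega_i}\wedge\ket{ys_i\omega_i}$ for $ys_i>y$. By (i), the identity reads $\Delta^\new_{vs_i,\omega_i}=\Delta^\new_{v,\kappa}/\Delta^\new_{v,\omega_i}$. As $vs_i\omega_i=v\kappa-v\omega_i$, the formula follows.
\end{proof}

In this chart, the tropical points of $L^{w^{-1}}$ are the $p\in\Z^\ell$. For a nonzero polynomial $F$, let $F^\trop(p)$ be the minimum of $r\cdot p$ over the monomials $c^r$ of $F$. For $v\le w$, put $M_{v\lambda}(p)=\Delta_{v\lambda}^\trop(p)$.

\begin{definition}
The set $L^{w^{-1}}(\Z^\trop)_\ge$ of \emph{non-negative} tropical points consists of the $p$ for which all the integers
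\[
n_k(p)=-M_{w_{k-1}\omega_{i_k}}(p)-M_{w_k\omega_{i_k}}(p)-\sum_{j\ne i_k}a_{i_kj}M_{w_k\omega_j}(p)\qquad(1\le k\le\ell)
\]
are non-negative.
\end{definition}

In finite type, this agrees with the definition in \cite{Dyk} after the change of coordinates $\eta_{w^{-1}}$ used there. Indeed, by the Chamber Ansatz \cite{BZ}, the $n_k$ are the tropicalized Lusztig coordinates of $\eta_{w^{-1}}(g(c))$.

\subsection{Crystal action on tropical points}

Let $j$ occur in $\ui$ and let $p\in\Z^\ell$. Put $\ep_j(p)=-\min\{p_k:i_k=j\}$, and let $k_0$ be the smallest index attaining this minimum. Define
\[
(\tf_jp)_k=\begin{cases}p_k-a_{i_kj}&k<k_0,\\ p_k-1&k=k_0,\\ p_k&k>k_0.\end{cases}
\]
Then $\ep_j(\tf_jp)=\ep_j(p)+1$. The index $k_0$ is the largest one attaining the new minimum, so $\tf_j$ is injective. This operator is the tropicalization of the geometric crystal action of \cite{BeKa,Nak}. We use it to show that the tropical minors obey the recursion of Lemma \ref{lem:rec}.

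\begin{lemma}\label{lem:troprec}
Let $\gamma=v\lambda$ with $s_jv<v\le w$. Then $M_\gamma(p)=M_{s_j\gamma}(\tf_j^Np)+\ep_j(p)\langle\gamma,\alpha_j\rangle$ for all large $N$.
\end{lemma}

\begin{proof}
Call an element of $\R((t))$ positive if its lowest coefficient is positive. A \emph{lift} of $p$ is a tuple $c$ of positive elements with $\val c_k=p_k$. Put $y_j(s)=\exp(sf_j)$, and let $h_j(S)$ act on the weight space $\mu$ by $S^{\langle\mu,\alpha_j\rangle}$. Set $S_k=1+s\sum_{r\le k,\,i_r=j}c_r$ and $S=S_\ell$. Repeated use of the $SL_2$ relation
\[
\exp(ae_j)\,y_j(s)=y_j\!\left(\tfrac{s}{1+as}\right)h_j(1+as)\exp\!\left(\tfrac{a}{1+as}\,e_j\right)
\]
gives
\begin{equation}\label{eq:move}
g(c)\,y_j(s)=y_j(s/S)\,g(c')\,h_j(S),\qquad
c'_k=\begin{cases}c_k(S/S_k)^{a_{i_kj}}&i_k\ne j,\\ c_kS^2/(S_{k-1}S_k)&i_k=j.\end{cases}
\end{equation}
Let $c$ lift $p$, and take $s$ positive of valuation $\ep_j(p)-1$. Then $\val S_k$ is $0$ for $k<k_0$ and $-1$ for $k\ge k_0$. So $c'$ lifts $\tf_jp$. We iterate this, using $y_j(s')h_j(S)=h_j(S)y_j(s'S^2)$. For each $N\ge1$ we obtain an identity $g(c)y_j(s)=y_j(\ast)g(c')h_j(S)$ in which $c'$ lifts $\tf_j^Np$, $\val s=\ep_j(p)-N$ and $\val S=-N$.

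We now prove the lemma by induction on $\ell(v)$, together with the following claim: $\val\Delta_\gamma(c)=M_\gamma(p)$ for every lift $c$ of $p$ with $\Delta_\gamma(c)\ne0$. The claim is trivial for $v=e$. Otherwise, take such a lift and put $m=-\langle\gamma,\alpha_j\rangle\ge0$. The identity above gives
\[
S^m\Delta_{s_j\gamma}(c')=\bra\lambda g(c)y_j(s)\ket{s_j\gamma}=s^m\Delta_\gamma(c)+(\text{lower powers of }s).
\]
For large $N$, the first term on the right has the smallest valuation. Hence $\Delta_{s_j\gamma}(c')\ne0$, and by induction
\[
\val\Delta_\gamma(c)=M_{s_j\gamma}(\tf_j^Np)-m\,\ep_j(p).
\]
The right side does not involve the lift, so the left side is the same for all lifts with $\Delta_\gamma(c)\ne0$. For $c_k=r_kt^{p_k}$ with general positive real numbers $r_k$, it equals $M_\gamma(p)$. This proves both statements.
\end{proof}

\begin{lemma}\label{lem:inj}
The map $n=(n_1,\dots,n_\ell):\Z^\ell\to\Z^\ell$ is injective.
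\end{lemma}

\begin{proof}
Since $M_{\omega_j}=0$, the tuple $n(p)$ determines all the numbers $M_{w_k\omega_j}(p)$. We show by induction on $\ell$ that these numbers determine $p$. Let $i=i_1$ and $q=\tf_i^Np$ with $N$ large. By Lemma \ref{lem:troprec}, they determine $\ep_i(p)=-M_{s_i\omega_i}(p)$, and then $M_{s_iw_k\omega_j}(q)$ for all $k\ge1$.

As $e_i$ kills $\ket{s_iw_k\omega_j}$, the minor $\Delta_{s_iw_k\omega_j}$ does not involve $c_1$. It is the corresponding minor for the word $(i_2,\dots,i_\ell)$. By induction, $q_2,\dots,q_\ell$ are determined. While $k_0\ne1$, the operator $\tf_i$ lowers the first coordinate by $2$ and the minimum by $1$. Once $k_0=1$, it stays equal to $1$. Hence $q_1=-\ep_i(p)-N$ for large $N$. So $q$ is determined, and so is $p$.
\end{proof}

\subsection{MV polytopes as tropical points}

For $b\in\B$, set $b^{(0)}=b$, $a_k=\ep^*_{i_k}(b^{(k-1)})$ and $b^{(k)}=(\te_{i_k}^*)^{a_k}b^{(k-1)}$. On the Demazure crystal $\mathcal D=\{b:b^{(\ell)}=1\}$, define an injective map to $\Z^\ell$ by
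\[
p(b)_k=-a_k-\sum_{r>k}a_{i_ki_r}a_r .
\]
Iterating Theorem \ref{thm:crystal}(ii), we see that $\ep_j(b)$ is the maximum of $0$ and the numbers $-p(b)_k$ with $i_k=j$. If one of these numbers attains the maximum, then $\tf_j$ increases $a_k$ by one for the smallest such $k$. Otherwise $\tf_j$ changes $b^{(\ell)}$. Therefore
\begin{equation}\label{eq:compat}
\ep_j(b)=\ep_j(p(b))\quad\text{and}\quad p(\tf_jb)=\tf_jp(b)\qquad\text{whenever }b,\tf_jb\in\mathcal D.
\end{equation}

\begin{lemma}\label{lem:stay}
For $b\in\B_w$ and $N_1,\dots,N_\ell\in\N$, we have $\tf_{i_\ell}^{N_\ell}\cdots\tf_{i_1}^{N_1}b\in\mathcal D$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, starting from $\B_e=\{1\}$. Let $i=i_1$. Elements of $C_w$ are negative on $\alpha_i$, so $\B_w$ is stable under $\tf_i$ by (\ref{eq:fi}). We may thus assume $N_1=0$.

Take a generic $\theta$ with $\theta(\alpha_i)=1$ and $\theta(\alpha_j)\ll0$ for $j\ne i$. It is minimized on $\Pol(b)$ at $\nu(b^{(1)})$. For $y\le w$, the element $y\rho-w\rho$ lies in $Q_+$, and it is a multiple of $\alpha_i$ only if $y\in\{w,s_iw\}$. Hence $w(\theta)=s_iw$, and Theorem \ref{thm:one} gives $\mu_{s_iw}(b)=\nu(b^{(1)})$. As $\Pol(b^{(1)})\subseteq\Pol(b)$, it follows that $b^{(1)}\in\B_{s_iw}$.

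By Theorem \ref{thm:crystal}(ii), we have $(\tf_{i_\ell}^{N_\ell}\cdots\tf_{i_2}^{N_2}b)^{(1)}=\tf_{i_\ell}^{N'_\ell}\cdots\tf_{i_2}^{N'_2}b^{(1)}$ for some $N'_k\in\N$. Now apply the induction hypothesis to $s_iw$.
\end{proof}

\begin{lemma}\label{lem:basis}
The set $\B_w$ is a basis of $A_w$.
\end{lemma}

\begin{proof}
Let $\phi\in A_w$ be nonzero of degree $\nu$, and let $\theta\in C_w$ be generic. Among the points $\mu_w(b)$, for $b$ occurring in $\phi$, let $\beta$ minimize $\theta$. By Lemma \ref{lem:vertex}, the nonzero tensors $\delta_\beta b$ are linearly independent, so $\delta_\beta\phi\ne0$. Lemma \ref{lem:PBW} gives $\theta(\beta)\ge\theta(\nu)$. Hence $\mu_w(b)=\nu$ for every $b$ occurring in $\phi$.
\end{proof}

\begin{theorem}\label{thm:trop}
The maps $b\mapsto p(b)$ and $b\mapsto\Pol(b)$ are bijections from $\B_w$ to $L^{w^{-1}}(\Z^\trop)_\ge$ and to $\P_w$ respectively. For all $b\in\B_w$, $v\in W$ and dominant $\lambda$,
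\[
M_{v\lambda}(b)=(\Delta^\new_{v,\lambda})^\trop(p(b)).
\]
\end{theorem}

\begin{proof}
Let $\mathcal E_k$ be the set of all elements $\tf_{i_k}^{N_k}\cdots\tf_{i_1}^{N_1}b$ with $b\in\B_w$. By Lemma \ref{lem:stay}, $\B_w\subseteq\mathcal E_1\subseteq\dots\subseteq\mathcal E_\ell\subseteq\mathcal D$. Suppose first that $v\le w$, and choose a reduced expression $v=s_{i_{k_1}}\cdots s_{i_{k_r}}$ with $k_1<\dots<k_r$. If $r=0$, both $M_{v\lambda}(b)$ and $M_{v\lambda}(p(b))$ vanish on all of $\mathcal D$. For $r>0$, we show by induction that they agree on $\mathcal E_{k_1}$. This set is stable under $\tf_j$, where $j=i_{k_1}$, and it is contained in $\mathcal E_{k_2}$ if $r>1$. So for large $N$, Lemma \ref{lem:rec}, equation (\ref{eq:compat}) and Lemma \ref{lem:troprec} give
\begin{align*}
M_{v\lambda}(b)&=M_{s_jv\lambda}(\tf_j^Nb)+\ep_j(b)\langle v\lambda,\alpha_j\rangle\\
&=M_{s_jv\lambda}(\tf_j^Np(b))+\ep_j(p(b))\langle v\lambda,\alpha_j\rangle=M_{v\lambda}(p(b)).
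\end{align*}

For arbitrary $v$ and $b\in\B_w$, put $x=v_w$. By Theorem \ref{thm:one} and Proposition \ref{prop:conj}(ii),
\[
M_{v\lambda}(b)=\langle v\lambda,\mu_x\rangle=\sum_j\langle v\lambda,x\alpha_j\rangle M_{x\omega_j}(p(b))=(\Delta^\new_{v,\lambda})^\trop(p(b)).
\]

The formula $\mu_v=\sum_jM_{v\omega_j}v\alpha_j$ now gives $\mu_{w_k}-\mu_{w_{k-1}}=n_k(p(b))\beta_k$. The coefficient is non-negative because $\mu_{w_{k-1}}$ minimizes $w_{k-1}\omega_{i_k}$. By Lemma \ref{lem:inj}, the map $b\mapsto n(p(b))$ is thus an injection from $\B_w\cap A_\nu$ to $\{n\in\N^\ell:\sum_kn_k\beta_k=\nu\}$. By Lemma \ref{lem:basis}, both sets have cardinality $\dim\C[t_1,\dots,t_\ell]_\nu$. So $b\mapsto n(p(b))$ is a bijection $\B_w\to\N^\ell$. Since $n$ is injective, $b\mapsto p(b)$ is a bijection onto $n^{-1}(\N^\ell)=L^{w^{-1}}(\Z^\trop)_\ge$. Finally, $\Pol(b)$ determines $n(p(b))$, and hence it determines $b$.
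\end{proof}

\end{document}
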